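# Amano's theorem in every degree: sparse normal forms for Eisenstein polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every wildly and totally ramified separable extension of degree $n$ of a local field of residue characteristic $p$ is defined by an Eisenstein polynomial with at most $n/p+2$ terms. If the first $r$ indices of inseparability coincide, then $n/p^r+2$ terms suffice. In degree $p^k$ we classify all totally ramified separable extensions by such polynomials. We also show that in this degree the bounds are attained over every local field of characteristic $p$ and over every sufficiently ramified $p$-adic field. The case $n=p^r$ is the trinomial classification of Amano and Fejzullahu–Keating.

## 1. Introduction

Let $K$ be complete for a normalized discrete valuation $v$, with perfect residue field $\kappa$ of characteristic $p$. Fix a uniformizer $t$, put $e=v(p)\le\infty$, and write $[a]$ for the Teichmüller lift of $a\in\kappa$.

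Throughout, $L/K$ is separable and totally ramified of degree $n$, and $k=v_p(n)\ge1$. Let $\tau(L/K)$ be the least number of nonzero terms in the minimal polynomial of a uniformizer of $L$. Let
$$i_0\ge i_1\ge\dots\ge i_{k-1}>i_k=0$$
be the indices of inseparability of Fried and Heiermann, recalled in §2. Define $r$ and $q=q(L/K)$ by
$$i_0=\dots=i_{r-1}>i_r,\qquad q=p^r.$$

### Previous results

Amano [A] classified the ramified extensions of degree $p$ of a $p$-adic field by Eisenstein polynomials with at most three terms. Fejzullahu and Keating [FK] extended this classification to extensions of degree $p^k$ with exactly two distinct indices, that is, to the case $q=n$. They also showed that three terms do not suffice in general. In particular, for $p=3$ they gave extensions of degrees 6 and 9 that need four and five terms respectively.

For arbitrary $L/K$ there are the reduced polynomials of Krasner [Kr] and Monge [M]. Guàrdia, Jones, Keating, Pauli, Roberts and Roe [G1, G2] organize these into families and give an algorithm that selects one polynomial for each $p$-adic field. These polynomials are not sparse: all their coefficients can be nonzero, even in degree $p$. Monge remarks that Amano's polynomials do not seem to generalize easily to higher degree.

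### New results

The first theorem removes both hypotheses of [FK], on the degree and on the indices.

**Theorem A.** *Write $i_0=n(A-1)+b$ with $0\le b<n$. Then $L$ has a uniformizer with minimal polynomial*
$$G(X^q)+[\omega]\,t^AX^b. \tag{1}$$
*Here $G$ is Eisenstein of degree $n/q$, and $\omega\in\kappa$ is zero exactly when $p\mid i_0$. In particular*
$$\tau(L/K)\le n/q+2\le n/p+2.$$

In §3 we define *standard* polynomials by explicit conditions on their $t$-adic digits. They all have the shape (1). We also define a subset of *canonical* polynomials, whose digits range over coset representatives for subgroups determined by the earlier digits. Put
$$\mu=\{\zeta\in\kappa^\times:\zeta^n=\zeta^{i_0}=\dots=\zeta^{i_k}=1\}.$$
This group is trivial when $n=p^k$.

**Theorem B.** *Fix $n$ and the indices $(i_0,\dots,i_k)$.*

1. *Every extension with these indices is defined by a standard polynomial. The number of such polynomials is given by (5) below.*
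2. *Suppose that $\mu=1$, and that no positive lower ramification break other than the largest is an integer congruent to $-i_0$ modulo $q$. Then the standard polynomials correspond bijectively to the $K$-isomorphism classes of extensions with these indices.*
3. *Suppose only that $\mu=1$. Then the canonical polynomials correspond bijectively to these classes.*

For $q=n$, part 2 is the main theorem of [FK]. Part 3 covers every totally ramified separable extension of degree $p^k$.

The next theorem shows that Theorem A is optimal.

**Theorem C.** *For each $n=p^k$ there is a constant $c(n)$ with the following property. Let $q=p^r$ with $1\le r\le k$. Suppose that either*

* *(i) $e\ge c(n)$, which holds whenever $\operatorname{char}K=p$; or*
* *(ii) $e\ge4n/q$ and $|\kappa|\ge c(n)$.*

*Then some $L/K$ of degree $n$ has $q(L/K)=q$ and*
$$\tau(L/K)=n/q+2.$$
*In case (i), $L/K$ can be chosen with a single ramification break.*

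Thus over $\kappa((t))$, for every perfect $\kappa$, the maximum of $\tau$ in degree $p^k$ is exactly $p^{k-1}+2$.

Finally, Theorem A has the right order of magnitude in every degree and over every field with finite residue field, including $\mathbb Q_p$.

**Theorem D.** *Let $\kappa$ be finite, and let $q>1$ be a power of $p$ dividing $n$. Some $L/K$ of degree $n$, with $q(L/K)=q$ and at most three distinct indices, satisfies $\tau(L/K)>n/(20q)$. If $|\kappa|\ge4^{n/q}$, some such $L/K$ satisfies*
$$\tau(L/K)\ge n/q+3-\lceil n/q^2\rceil .$$
*For these $\kappa$, Theorem A is therefore sharp whenever $n\le q^2$.*

We do not determine the exact maximum of $\tau$ in the remaining cases, for instance over $\mathbb Q_p$ in large degree.

**Methods and credit.** Digit-by-digit reduction, and the way we count its outputs, come from [Kr, M]. Keating [Ke] showed that one change of uniformizer controls several digits at once. Our choice of which digit to remove extends the choice made in [FK]. For Theorem C we construct $n/q$ quantities whose leading terms do not depend on the uniformizer, and we show that too few terms would force an algebraic relation among them. This use of transcendence degree is in the spirit of essential dimension [BR].

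## 2. Digits and changes of uniformizer

Put $\nu(\sigma)=\min(v_p(\sigma),k)$, which depends only on $\sigma\bmod n$. The *position* of a nonzero term $cX^h$ is $nv(c)+h-n$. An Eisenstein polynomial has a unique expansion
$$f=\sum_{h=0}^nF_hX^h=X^n+\sum_{\sigma\ge0}[f_\sigma]\,t^{\lfloor\sigma/n\rfloor+1}X^{\sigma\bmod n},\qquad f_0\ne0.$$
We call $f_\sigma\in\kappa$ the *digit* in position $\sigma$. With the convention $0\cdot\infty=0$, the indices of inseparability are
$$i_j=\min\{\sigma+ne\max(0,\nu(\sigma)-j): f_\sigma\ne0\}\qquad(0\le j\le k). \tag{2}$$
One may equally let $\sigma$ run over the positions $w_h$ of the nonzero terms $F_hX^h$ with $1\le h\le n$. Clearly $i_{j+1}\le i_j\le i_{j+1}+ne$.

We use two results of Heiermann [H, Theorem 7.1 and Corollary 6.11]; see also [Ke, §3]. First, the $i_j$ depend only on $L/K$. Second,
$$\Phi(x)=\min_j(i_j+p^jx)$$
is $n$ times the Hasse–Herbrand function of $L/K$. By a *break* we mean a positive lower ramification break, that is, an $x>0$ at which $\Phi$ changes slope.

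Fix the indices of some $L/K$, and let $\mathcal E$ be the set of Eisenstein polynomials of degree $n$ with these indices. For $m\ge0$ define
$$J=\{0\}\cup\{j\ge1:i_j<i_{j-1}\},\qquad \Sigma_m=\bigcup_{j\in J}\{i_j+p^jl:l\in\mathbb Z,\ l\ge m\},\qquad P_m=\Sigma_m\setminus\Sigma_{m+1}.$$
Positions in the finite set $P_m$ have *level* $m$. Digits of level $0$ are *leading digits*.

**Lemma 1.**

(a) *If $j\in J$, then $\nu(i_j)\ge j$. If $\nu(i_j)>j$, then $i_j=i_{j+1}+ne$.*

(b) *If $j\le\nu(\sigma)$ and $\sigma\ge i_j+p^jm$, then $\sigma\in\Sigma_m$. If the last inequality is strict, then $\sigma\in\Sigma_{m+1}$.*

(c) *We have $P_0=\{i_j:\nu(i_j)=j\}$, and every $i_j$ is congruent modulo $n$ to an element of $P_0$. An Eisenstein polynomial lies in $\mathcal E$ if and only if its digits vanish outside $\Sigma_0$ and are nonzero on $P_0$.*

(d) *If $m\ge1$, $\sigma\in\Sigma_m$ and $0\ne\sigma'\in\Sigma_0$, then $\sigma+\sigma'\in\Sigma_{m+1}$.*

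*Proof.* (a) A position $\sigma$ attaining the minimum in (2) is congruent to $i_j$ modulo $n$. If $\nu(\sigma)<j$, it gives $i_{j-1}\le i_j$. If $\nu(\sigma)>j$, it gives $i_{j+1}\le i_j-ne$.

(b) Replace $j$ by the largest element of $J$ not exceeding it. This does not change $i_j$, and now $p^j$ divides $\sigma-i_j$.

(c) If $\nu(i_j)=j$, then $i_j$ can lie only in progressions with index $j'\le j$. As $i_j\le i_{j'}$, it is not in $\Sigma_1$. If $\nu(i_j)>j$, then $i_j\in\Sigma_1$ by (a) and (b). This describes $P_0$, and the congruence follows by iterating (a).

For $f\in\mathcal E$, formula (2) shows that $f_\sigma\ne0$ implies $\sigma\ge i_{\nu(\sigma)}$, so $\sigma\in\Sigma_0$. It also shows that $f_{i_j}\ne0$ when $\nu(i_j)=j$.

Conversely, let $f$ satisfy the digit conditions, and let $i'_j$ be its indices. Every $\sigma\in\Sigma_0$ satisfies $\sigma\ge i_{\nu(\sigma)}$, so $i'_j\ge i_j$. Equality holds when $\nu(i_j)=j$. It follows for the other $j\in J$ by descending induction, using (a) and $i'_j\le i'_{j+1}+ne$. It then follows for all $j$ by monotonicity.

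(d) Choose $j\le\nu(\sigma)$ and $j'\le\nu(\sigma')$ with $\sigma\ge i_j+p^jm$ and $\sigma'\ge i_{j'}$. If $j\le j'$, apply (b) to $\sigma+\sigma'>i_j+p^jm$. If $j'<j$, apply it to $\sigma+\sigma'\ge i_{j'}+p^jm>i_{j'}+p^{j'}m$. ∎

For $m\ge1$, let $I_m\subset\mathcal O_K[X]$ consist of the polynomials all of whose terms have position in $\Sigma_m$. Since $\Sigma_m+n\subset\Sigma_{m+1}$, this is an $\mathcal O_K$-module with $tI_m\subset I_{m+1}$. Its elements of degree $<n$, taken modulo $I_{m+1}$, form a group that we identify with $\kappa^{P_m}$.

For $f,g\in\mathcal E$, we have $f-g\in I_m$ exactly when their digits agree at all levels below $m$. In that case the class of $f-g$ is $(f_\sigma-g_\sigma)_{\sigma\in P_m}$.

**Lemma 2.** *Let $g\in\mathcal E$ and $D\in I_m$. Write $D=Qg+R$ with $\deg R<n$. Then $R$ and $X^nQ$ lie in $I_m$. Modulo $I_{m+1}$, $R$ is the remainder of $D$ on division by $X^n+[g_0]t$.*

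*Proof.* One step of long division replaces a term $cX^h$ of position $\sigma$, with $h\ge n$, by $-cX^{h-n}(g-X^n)$. This is the sum of $-c[g_0]tX^{h-n}$, which has position $\sigma$, and terms of positions $\sigma+\sigma'$ with $0\ne\sigma'\in\Sigma_0$. Apply Lemma 1(d). ∎

An *elementary substitution* is a polynomial $\varphi_{m,\theta}=X(1+[\theta]X^m)$ with $m\ge1$ and $\theta\in\kappa$. Such a substitution $\varphi$ permutes the uniformizers of $L$. If $f$ is the minimal polynomial of a uniformizer $\pi$, let $f^\varphi$ be that of the uniformizer $\varphi^{-1}(\pi)$. Then $f^\varphi$ lies in $\mathcal E$ and divides $f\circ\varphi$.

The next proposition is a form of [Ke, Theorems 4.3 and 4.5]. We give a short direct proof.

**Proposition 3.** *Let $f\in\mathcal E$ and $\varphi=\varphi_{m,\theta}$. Then $f\circ\varphi-f$ and $f^\varphi-f$ lie in $I_m$. For $\sigma\in P_m$,*
$$(f^\varphi)_\sigma=f_\sigma+S_\sigma(\theta),\qquad S_\sigma(\theta)=\sum_{j\in J,\ i_j+p^jm=\sigma}c_{j,m}\theta^{p^j}. \tag{3}$$
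*The coefficients $c_{j,m}\in\kappa^\times$ depend on $f$ only through its leading digits.*

*Proof.* We may assume $\theta\ne0$. Put
$$D=f\circ\varphi-f=\sum_{h=1}^n\sum_{s=1}^hF_h\binom hs[\theta]^sX^{h+ms}.$$
Take a nonzero summand, of position $\rho$, and put $j=\min(\nu(h),\nu(s))$. Then $j\le\nu(\rho)$. The identity $s\binom hs=h\binom{h-1}{s-1}$ shows that $p^{\nu(h)-j}$ divides $\binom hs$. Hence
$$\rho\ge w_h+ne(\nu(h)-j)+ms\ge i_j+p^jm.$$
By Lemma 1(b), the summand lies in $I_m$. It lies in $I_{m+1}$ unless $j\in J$, $s=p^j$, and $w_h$ attains the minimum defining $i_j$.

For each $j\in J$, exactly one $h\in[1,n]$ attains that minimum, since necessarily $h\equiv i_j\pmod n$. This $h$ has $\nu(h)\ge j$. It also has $v_p(h)=\nu(h)$, because $\nu(h)=k$ forces $h=n$. By Lucas's theorem $\binom{h-1}{p^j-1}$ is prime to $p$, so $v_p\binom h{p^j}=\nu(h)-j$. The corresponding summand therefore has position exactly $i_j+p^jm$. Moreover $w_h=i_{\nu(h)}\in P_0$ by Lemma 1. So either $F_h=1$, or the first nonzero digit of $F_h$ is a leading digit of $f$.

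Finally, $f^\varphi$ divides $f+D$, so $f^\varphi-f$ is the remainder of $D$ modulo $f^\varphi$. Lemma 2 gives $f^\varphi-f\in I_m$, hence $(f^\varphi)_0=f_0$, and then gives (3). ∎

**Lemma 4.** *Let $f,g\in\mathcal E$ with $f-g\in I_m$. For every elementary substitution $\varphi=\varphi_{l,\theta}$,*
$$f^\varphi-g^\varphi\equiv f-g\pmod{I_{m+1}}.$$

*Proof.* Let $cX^h$ be a term of $f-g$. Its position satisfies $\sigma\ge i_j+p^jm$ for some $j\le\nu(h)$. Substituting $\varphi$ adds the terms $c\binom hs[\theta]^sX^{h+ls}$ with $s\ge1$. Put $j'=\min(j,\nu(s))$. If such a term is nonzero, its position is divisible by $p^{j'}$ and is at least
$$\sigma+ne(j-j')+ls>i_{j'}+p^{j'}m.$$
Thus $(f-g)\circ\varphi\equiv f-g\pmod{I_{m+1}}$.

Write $f\circ\varphi=(1+Q)f^\varphi$. Proposition 3 gives $Qf^\varphi\in I_1$, so $X^nQ\in I_1$ by Lemma 2. By Lemma 1(d), $QI_a\subset I_{a+1}$ for all $a\ge1$.

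Let $\Delta=f^\varphi-g^\varphi\in I_1$. Modulo $g^\varphi$ we have $(1+Q)\Delta\equiv(f-g)\circ\varphi$. So $\Delta$ is the remainder of $(f-g)\circ\varphi-Q\Delta$ modulo $g^\varphi$. If $\Delta\in I_a$ with $a\le m$, Lemma 2 gives $\Delta\equiv f-g\pmod{I_{a+1}}$. Induction on $a$ finishes the proof. ∎

Fix a uniformizer $\pi$ of $L$. For $\zeta\in\kappa^\times$ and $\theta_1,\theta_2,\ldots\in\kappa$, put
$$\pi_0=[\zeta]^{-1}\pi,\qquad \pi_m=\varphi_{m,\theta_m}^{-1}(\pi_{m-1}). \tag{4}$$
Then $\pi_m\equiv\pi_{m-1}-[\theta_m]\pi_{m-1}^{m+1}\pmod{\pi^{m+2}}$. Hence every uniformizer of $L$ equals $\lim\pi_m$ for exactly one sequence $(\zeta,\theta_1,\theta_2,\dots)$.

Step $0$ multiplies the digit in position $\sigma=na+h$, where $0\le h<n$, by $\zeta^{h-n}$. By Proposition 3, the digits of level $m$ do not change after step $m$.

## 3. The normal form

For $m\ge1$ define the *pivot*
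$$\sigma_m=\begin{cases}i_0+m&\text{if }q\nmid i_0+m,\\ \Phi(m)&\text{if }q\mid i_0+m.\end{cases}$$
(Krasner–Monge reduction uses $\Phi(m)$ for every $m$.)

The pivot has level $m$. In the first case, this is because the progressions with $0\ne j\in J$ consist of multiples of $q$. In the second, it is because $\Phi(m)=\min\Sigma_m<\min\Sigma_{m+1}$.

Call an integer $m\ge1$ *critical* if it is a break and $q\mid i_0+m$. Let $\psi_m=S_{\sigma_m}:\kappa\to\kappa$, an additive map with finite kernel. If $m$ is not critical, then $\psi_m$ is a single monomial $c\theta^{p^j}$, and so it is bijective.

Step $0$ of (4) defines an action of $\kappa^\times$ on the vectors of leading digits. By Lemma 1(c), every stabilizer is $\mu$. Choose one vector in each orbit and call it *normalized*. For each normalized vector and each $m$, choose a set $T_m\ni0$ of representatives for $\kappa/\psi_m(\kappa)$. Thus $T_m=\{0\}$ unless $m$ is critical.

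**Definition.** A polynomial $f\in\mathcal E$ is *standard* if its leading digits are normalized and $f_{\sigma_m}\in T_m$ for all $m\ge1$.

By Lemma 1(c), the digits in all other positions of $\Sigma_0$ are free.

Let $B$ be the largest break. For integers $m\ge B$ we have $\Phi(m)=i_0+m$, so $P_m=\{i_0+m\}=\{\sigma_m\}$. In particular, a standard polynomial has no nonzero digit beyond position $i_0+B$.

### Proof of Theorem B(1) and Theorem A

We count the sequences in (4) that lead to a standard polynomial. There are $|\mu|$ choices of $\zeta$. Given the earlier choices, (3) shows that exactly $|\ker\psi_m|$ values of $\theta_m$ put the pivot digit in $T_m$. Each polynomial defining $L$ has $|\operatorname{Aut}(L/K)|$ roots in $L$. So the number of standard polynomials defining $L$ is
$$\frac{|\mu|}{|\operatorname{Aut}(L/K)|}\prod_{m\text{ critical}}|\ker\psi_m|>0. \tag{5}$$

Now let $f$ be standard and $q\nmid\sigma$. If $\sigma<i_0$, then $\sigma\notin\Sigma_0$. If $\sigma>i_0$, then $\sigma$ is the pivot of a noncritical level. In both cases $f_\sigma=0$.

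If $p\nmid i_0$, then $f_{i_0}\ne0$, which gives (1) with $\omega=f_{i_0}$. If $p\mid i_0$, then $q=p$ by Lemma 1(a), which gives (1) with $\omega=0$. ∎

### Proof of Theorem B(2)

Let $f,g$ be standard polynomials defining $L$, and pass from a root of $f$ to a root of $g$ by (4). Since $\mu=1$, we have $\zeta=1$. No $m<B$ is critical, so (3) gives $\theta_m=0$ for all $m<B$ by induction. Thus $f$ and $g$ agree at levels below $B$.

If $B$ is an integer, their only digits of level $B$ lie in $T_B$ and differ by $\psi_B(\theta_B)$. These digits are therefore equal. All digits of level greater than $B$ vanish. Hence $f=g$. ∎

### Canonical polynomials and proof of Theorem B(3)

For a finite sequence $\gamma$ of elementary substitutions, let $f^\gamma$ be the result of applying them in turn. Define
$$V_m(f)=\{\,f^\gamma-f\bmod I_{m+1}\ :\ f^\gamma-f\in I_m\,\}\subset\kappa^{P_m}.$$
By Lemma 4,
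$$f-g\in I_m\quad\Longrightarrow\quad f^\gamma-f\equiv g^\gamma-g\pmod{I_{m+1}}.$$
So $V_m(f)$ depends only on the digits of $f$ of level below $m$. Taking $g=f^{\gamma'}$ shows that $V_m(f)$ is closed under addition. As $\kappa^{P_m}$ is killed by $p$, it is a subgroup. It contains
$$U_m=\{(S_\sigma(\theta))_{\sigma\in P_m}:\theta\in\kappa\}.$$

The group $V_m(f)$ is found by a finite calculation. By (4), it suffices to use sequences $\gamma=(\varphi_{1,\theta_1},\dots,\varphi_{m,\theta_m})$. Preserving the pivot digits below level $m$ leaves at most $\prod_{l<m}|\ker\psi_l|$ choices for $(\theta_1,\dots,\theta_{m-1})$. Each choice contributes at most one coset of $U_m$.

For each system of digits of level below $m$ with normalized leading digits, choose representatives for $\kappa^{P_m}/V_m(f)$. Since $U_m\subset V_m(f)$, we may take their pivot coordinates in $T_m$.

**Definition.** A polynomial $f\in\mathcal E$ is *canonical* if its leading digits are normalized and, for every $m\ge1$, its vector of digits of level $m$ is one of the chosen representatives.

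Canonical polynomials are standard. They are listed by choosing digits one level at a time, and every partial choice extends.

To find a canonical polynomial for $L$, first normalize the leading digits. Then treat the levels $m\le B$ in increasing order, using the definition of $V_m$. For $m>B$ we have $U_m=\kappa^{P_m}$, so one substitution $\varphi_{m,\theta}$ suffices at level $m$, and the process converges.

Suppose that distinct canonical polynomials $f,g$ define $L$, and let $m$ be the first level at which they differ. Since $\mu=1$, we have $\zeta=1$ in (4) and $m\ge1$. Then $g\equiv f^\gamma\pmod{I_{m+1}}$ for some $\gamma$. So the level $m$ digit vectors of $f$ and $g$ are distinct representatives of one coset of $V_m(f)=V_m(g)$, a contradiction. ∎

### Two examples

**The case $q=n$.** Here $B=i_0/(n-1)$ is the only break. Normalize $f_0=(-1)^n$. For $p\nmid i_0$, the standard polynomials are
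$$X^n+[\omega]t^AX^b+(-1)^nt\Big(1+\sum_{1\le m\le B}[\alpha_m]t^m\Big),\qquad\omega\ne0.$$
Here $\alpha_m=0$ if $m<B$ and $m\equiv-i_0\pmod n$. If $B\in\mathbb Z$, then $\alpha_B$ runs over representatives for $\kappa/\psi_B(\kappa)$. Up to sign conventions, this is the standard form of [FK].

**Three indices and two breaks.** Take $K=\mathbb Q_3$, $n=9$ and indices $(13,6,0)$. The breaks are $1$ and $7/2$, and neither is critical. The isomorphism classes correspond bijectively to the 36 polynomials
$$X^9+3(a+3c)X^6+9a'X^4+3(1+3c'),\qquad a,a'\in\{\pm1\},\quad c,c'\in\{0,\pm1\}.$$
By (5), these fields have no nontrivial automorphisms. Krasner–Monge reduction uses $S_9(\theta)=a\theta^3+\theta^9$ at level $1$, which vanishes on $\mathbb F_3$ when $a=-1$. By [M, Theorem 1], it lists 18 of these fields three times each.

## 4. Sharpness in degree $p^k$

In this section $n=p^k$, $q=p^r$ and $d=n/q$. We first treat a purely inseparable analogue of the problem, and then transfer the result to $K$.

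### 4.1. Power series

Let $E=\kappa((s))$, with valuation $\operatorname{ord}$. Write $a\sim b$ if $\operatorname{ord}(a-b)>\operatorname{ord}b$. For a power $m$ of $p$, let $E^m$ be the subfield of $m$-th powers. It equals $\kappa((x^m))$ for every uniformizer $x$ of $E$. If $m\mid n$ and $\operatorname{ord}y\equiv1\pmod n$, then
$$E^m=\bigoplus_{0\le h<n,\ m\mid h}E^ny^h. \tag{6}$$
The order of an element is the minimum of the orders of its components, since these orders are distinct modulo $n$.

Given $z\in E$ and a uniformizer $x$, write $z=\sum_{h=0}^{n-1}z_h$ with $z_h\in E^nx^h$. Put
$$C(z,x)=\{1\le h<n:z_h\ne0\},\qquad y=\sum_{q\nmid h}z_h.$$
Then $z-y\in E^q$. Whenever $\operatorname{ord}y\equiv1\pmod n$, define $\xi_0,\dots,\xi_d$ by
$$z-y=\sum_{l=0}^{d-1}\xi_l,\quad \xi_l\in E^ny^{ql},\qquad\qquad \xi_d=y. \tag{7}$$

**Lemma 5.** *There is a nonzero polynomial $H$ over $\mathbb F_p$, depending only on $n$ and $q$, such that $H(\xi_1,\dots,\xi_d)=0$ whenever (7) is defined and $|C(z,x)|<d$.*

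*Proof.* We show that $\xi_1,\dots,\xi_d$ are universal rational functions of $z_1,\dots,z_{n-1}$. Let
$$\delta=\sum_hhZ_h,\qquad \mathcal A=\mathbb F_p[Z_1,\dots,Z_{n-1},\delta^{-1}],\qquad Y(U)=\sum_{q\nmid h}Z_hU^h.$$
In $\mathcal A[U]/(U^n-1)$, the $\mathcal A$-subalgebra generated by $W=U^q-1$ is $\mathcal A[W]/(W^d)$. We have
$$Y(U)^q\equiv Y(1)^q+\delta^qW\pmod{W^2}.$$
Since $\delta$ is a unit, the powers $Y(U)^{ql}$ with $0\le l<d$ form an $\mathcal A$-basis of this subalgebra. So there are unique $R_l\in\mathcal A$ with
$$\sum_{0<h<n,\ q\mid h}Z_hU^h=\sum_{l=0}^{d-1}R_l\,Y(U)^{ql}. \tag{8}$$

We may specialize $Z_h\mapsto z_h$, because $\sum hz_h=x\,dy/dx\ne0$. Write $\xi_l=a_ly^{ql}$ with $a_l\in E^n$. Apply to (7) the $E^n$-algebra homomorphism
$$E\to E[U]/(U^n-1),\qquad x\mapsto xU.$$
This gives $\sum_{q\mid h}z_hU^h=\sum_la_lY(U)^{ql}$. Comparison with (8) shows that $a_l=R_l(z_1,\dots,z_{n-1})$ for $1\le l<d$. Thus $\xi_1,\dots,\xi_d$ are the specializations of $d$ fixed elements of $\mathcal A$, namely $R_lY(1)^{ql}$ for $1\le l<d$, and $Y(1)$.

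Let $C\subset\{1,\dots,n-1\}$ have fewer than $d$ elements, at least one of them prime to $p$. Then $\mathcal A/(Z_h:h\notin C)$ is a domain of transcendence degree $|C|<d$ over $\mathbb F_p$. The images of our $d$ elements therefore satisfy a nonzero polynomial $H_C$ over $\mathbb F_p$. Take $H=\prod_CH_C$. ∎

Order $\{0,\dots,d-1\}$ by declaring $l'\prec l$ if, at the *least* significant base-$p$ digit where they differ, $l'$ has the smaller digit. Call positive integers $N_1,\dots,N_d$ *admissible* if:

* $N_l\equiv ql\pmod n$ for $l<d$, and $N_d\equiv1\pmod n$;
* $N_1,\dots,N_{d-1}$ increase with respect to $\prec$, and all are less than $N_d$.

**Lemma 6.** *Let $N_1,\dots,N_d$ be admissible, let $\beta_1,\dots,\beta_d\in\kappa^\times$, and put $z^*=\sum_{l=1}^d\beta_ls^{N_l}$. Suppose that $\operatorname{ord}(z-z^*)\ge2N_d$. Then for every uniformizer $x$ the decomposition (7) is defined, and*
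$$\xi_l\sim\beta_ls^{N_l}\qquad(1\le l\le d).$$

*Proof.* Put $y_0=\beta_ds^{N_d}$ and $\epsilon=z-z^*$. Since $z-(y_0+\epsilon)\in E^q$, the element $y$ is the part of the $x$-expansion of $y_0+\epsilon$ with exponents not divisible by $q$. That expansion begins in degree $N_d$, so
$$y_0+\epsilon=y+\eta,\qquad \eta\in E^q,\quad\operatorname{ord}\eta>N_d.$$
In particular $\xi_d=y\sim y_0$.

For $1\le l<d$, write $\beta_ls^{N_l}=b_ly_0^{ql}$. Admissibility gives $b_l\in E^n$. Also $y_0/(y+\eta)\equiv1\pmod{s^{N_d}}$. Therefore
$$z-y=\eta+\sum_{l=1}^{d-1}b_ly_0^{ql}=\sum_{l=1}^{d-1}\sum_{i=0}^l\binom li\,b_l\,y^{q(l-i)}\eta^{qi}+\epsilon',$$
with $\epsilon'\in E^q$ and $\operatorname{ord}\epsilon'>N_d$.

The term with $i=0$ contributes $b_ly^{ql}\sim\beta_ls^{N_l}$ to $\xi_l$.

Consider a nonzero term with $i\ge1$. Its order is greater than $N_l$. Let $a=v_p(i)$, so that $p^{a+1}\mid d$. Since $\eta$ is a $p$-th power, $\eta^{qi}\in E^{qp^{a+1}}$. By (6), the term contributes only to components $\xi_{l'}$ with
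$$l'\equiv l-i\pmod{p^{a+1}}.$$
Since $p\nmid\binom li$, Lucas's theorem shows that subtracting $i$ from $l$ involves no borrowing. So $l'$ agrees with $l$ in the digits below $a$ and is smaller in digit $a$. That is, $l'\prec l$. For $l'\ne0$, the contribution thus has order greater than $N_l>N_{l'}$.

The components of $\epsilon'$ have order greater than $N_d$. Hence, for each $1\le l'<d$, the term $b_{l'}y^{ql'}$ dominates all other contributions to $\xi_{l'}$. ∎

Give the $l$-th variable of $H$ the weight $N_l$, and let $H_N$ be the part of $H$ of least weight. If $H_N(\beta_1,\dots,\beta_d)\ne0$, then Lemma 6 gives $H(\xi_1,\dots,\xi_d)\ne0$. Lemma 5 then yields
$$|C(z,x)|\ge d\quad\text{for every uniformizer $x$ and every $z$ with }\operatorname{ord}(z-z^*)\ge2N_d. \tag{9}$$

We can arrange $H_N(\beta)\ne0$ in two ways, corresponding to the two cases of Theorem C. In each we also choose an integer $V$ with $nV\ge2N_d$.

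* **(i)** Take all $\beta_l=1$. Choose admissible $N_l$ that grow so quickly that distinct monomials of $H$ have distinct weights. Put $V=N_d+1$. This works for every $\kappa$, and $V$ depends only on $n$ and $q$.
* **(ii)** Suppose $|\kappa|>1+\deg H$. If $l$ is the $a$-th element of $\{1,\dots,d-1\}$ in the order $\prec$, put $N_l=n(a-1)+ql$. Put $N_d=n(d-1)+1$ and $V=2d$. The nonzero polynomial $H_N$ does not vanish on all of $(\kappa^\times)^d$, so a suitable $\beta$ exists.

For a suitable constant $c(n)$, the hypotheses of Theorem C allow one of these choices with $e\ge2V$.

### 4.2. Proof of Theorem C

Put
$$Z(X)=\sum_{l=1}^d[\beta_l]\,t^{\lfloor N_l/n\rfloor}X^{N_l\bmod n},\qquad f=X^n-t-t^VZ(X).$$
Let $L=K(\pi)$ with $f(\pi)=0$.

The middle terms of $f$ have positions $n(V-1)+N_l$, all less than $2nV\le ne$. By (2),
$$i_0=\dots=i_{r-1}=n(V-1)+N_d>i_r.$$
For the last inequality, use the term with $l=1$ if $r<k$, and $i_k=0$ if $r=k$. So $L/K$ is separable and $q(L/K)=q$.

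Let $x$ be any uniformizer of $L$, with minimal polynomial $\sum F_hX^h$. Write $x=\sum_{i<n}u_i\pi^i$, where $u_i\in\mathcal O_K$ and $u_1$ is a unit. Since $p\in t^{2V}\mathcal O_K$ and $n$ is a power of $p$,
$$x^n\equiv\sum_iu_i^n\big(t+t^VZ(\pi)\big)^i\equiv\lambda_0+\lambda_1t^VZ(\pi)\pmod{t^{2V}\mathcal O_L}.$$
Here $\lambda_0\in\mathcal O_K$, and $\lambda_1=\sum_{i\ge1}iu_i^nt^{i-1}$ is a unit of $\mathcal O_K$.

Expand $Z(\pi)=\sum_{h<n}A_hx^h$ with $A_h\in\mathcal O_K$. Comparing coefficients in the $\mathcal O_K$-basis $1,x,\dots,x^{n-1}$ of $\mathcal O_L$ gives
$$-F_h\equiv\lambda_1t^VA_h\pmod{t^{2V}}\qquad(1\le h<n).$$
So $F_h=0$ implies $A_h\equiv0\pmod{t^V}$.

Since $V\le e$ and $f\equiv X^n-t\pmod{t^V}$, there is a ring isomorphism
$$\mathcal O_L/(t^V)\cong\kappa[[s]]/(s^{nV}),\qquad [a]\mapsto a,\quad\pi\mapsto s,\quad t\mapsto s^n.$$
It sends $Z(\pi)$ to $z^*$. Lift the image of $x$ to a uniformizer $\bar x$ of $E$. Lift the image of each $A_h$ to some $\bar A_h\in\kappa[[s^n]]$, taking $\bar A_h=0$ when that image is zero.

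The element $z=\sum\bar A_h\bar x^h$ satisfies $\operatorname{ord}(z-z^*)\ge nV\ge2N_d$. By (9), at least $d$ of $\bar A_1,\dots,\bar A_{n-1}$ are nonzero. Hence at least $d$ of $F_1,\dots,F_{n-1}$ are nonzero. Counting $X^n$ and $F_0$ as well gives $\tau(L/K)\ge d+2$, and Theorem A gives equality.

Finally, in case (i) put $B=i_0/(n-1)$. Then $B>V-1=N_d$. For $0<j<k$ we have $i_j>n(V-1)=i_0-N_d$, so
$$i_j+p^jB>i_0+B=nB.$$
Thus $\Phi(x)=\min(nx,\,i_0+x)$, and $B$ is the only break. ∎

## 5. Proof of Theorem D

Put $d=n/q$ and $Q=|\kappa|$. Let $\varepsilon=0$ if $q=p^k$, and $\varepsilon=1$ otherwise. Let $\mathcal E$ be the set of Eisenstein polynomials with the same indices as
$$X^n+tX^{n-q+1}+\varepsilon tX^q+t.$$
By (2), these indices are $i_j=n-q+1$ for $j<r$, $i_j=q$ for $r\le j<k$, and $i_k=0$. By Lemma 1(c), every $f\in\mathcal E$ has nonzero terms in the $3+\varepsilon$ degrees that occur in this polynomial.

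Put $M=d-1-\varepsilon$. We use two kinds of *test positions*:
$$\Phi(m)=q(m+\varepsilon)\quad(1\le m\le M),\qquad\qquad i_0+m\quad(1\le m\le M,\ q\nmid m+1).$$
Each has level $m$, as in §3. The number of the second kind is
$$D=M-\lfloor(M+1)/q\rfloor=M+1-\lceil d/q\rceil,$$
and $D\ge(M-1)/2$. The test positions are distinct modulo $n$, and none is congruent modulo $n$ to an element of $P_0$.

Define the *weight* of $f\in\mathcal E$ to be its number of nonzero test digits. A polynomial of weight $w$ has at least $3+\varepsilon+w$ terms. Let $w$ be the least integer such that every extension arising from $\mathcal E$ has a polynomial of weight at most $w$. Then some such extension satisfies
$$\tau(L/K)\ge3+\varepsilon+w. \tag{10}$$

Fix an extension $L$ arising from $\mathcal E$, and a uniformizer $\pi$ whose polynomial has weight at most $w$. By (4) and Proposition 3, all uniformizers in $[\kappa^\times]\,\pi\,(1+\pi^{M+1}\mathcal O_L)$ give the same weight. They make up a proportion $Q^{-M}$ of the uniformizers of $L$ for Haar measure.

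We now use the Jacobian computation behind Serre's mass formula [S]. The map sending a uniformizer of $L$ to its minimal polynomial is étale, its Jacobian has constant absolute value, and its nonempty fibres have size $|\operatorname{Aut}(L/K)|$. It follows that a proportion at least $Q^{-M}$ of the polynomials defining $L$ have weight at most $w$.

The isomorphism classes partition the compact set $\mathcal E$ into finitely many open sets, so the same lower bound holds on $\mathcal E$. By Lemma 1(c), the test digits are independent and uniformly distributed on $\mathcal E$. Therefore
$$\sum_{i\le w}\binom{M+D}{i}(Q-1)^i\ge Q^D. \tag{11}$$

Suppose $Q\ge4^d$. If $w<D$, the left side of (11) is at most $2^{M+D}Q^{D-1}<Q^D$, which is impossible. So $w\ge D$, and (10) gives $\tau(L/K)\ge d+3-\lceil d/q\rceil$.

For arbitrary $Q\ge2$, the left side of (11) is at most
$$(8Q)^w\sum_i\binom{M+D}i8^{-i}=(8Q)^w(9/8)^{M+D}\le Q^{4w+(M+D)/5},$$
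because $(9/8)^5<2$. Hence $20w\ge4D-M\ge M-2\ge d-4$, and (10) gives $\tau(L/K)>d/20$. ∎
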